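# The closed subgroups of profinite surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to isomorphism, the normal subgroups and the semi-free subgroups of a profinite surface group. We also characterize intrinsically all of its closed subgroups of infinite index. Previous isomorphism classifications applied only to projective subgroups. We prove, in every genus, that two epimorphisms from a profinite surface group onto the same group differ by an automorphism if and only if they have the same image on second homology. Finally, for every projective curve of genus at least 2 in positive characteristic, we prove that the commutator subgroup of the prosolvable fundamental group is free prosolvable.

## 1. Introduction

Subgroups are closed and homomorphisms are continuous. For $g\ge2$ let
$$\Gamma=\Gamma_g=\Big\langle x_1,y_1,\dots,x_g,y_g \;\Big|\; \prod_i[x_i,y_i]\Big\rangle$$
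be the profinite surface group of genus $g$, where $[x,y]=xyx^{-1}y^{-1}$. It is the étale fundamental group of a complex projective curve of genus $g$.

### Previous results

The structure theory of free profinite groups rests on four theorems (see [RZ]):

- Gruenberg's identification of their subgroups as the projective groups;
- Iwasawa's characterization of the free group of countable rank;
- Melnikov's classification of their normal subgroups;
- Gaschütz's lemma on lifting generators.

For $N\le\Gamma$ put
$$\pi(N)=\{p \text{ prime}: p^\infty\nmid[\Gamma:N]\}.$$
Zalesskii [Za] showed that $N$ is projective exactly when $\pi(N)=\emptyset$. He also extended Melnikov's theory to the *projective* normal and accessible subgroups of $\Gamma$.

For non-projective subgroups, attention turned to semi-freeness. A countably based profinite group is *semi-free* if every finite split embedding problem for it has a surjective solution. A group is free of countably infinite rank if and only if it is semi-free and projective [BHH]. Bary-Soroker, Stevenson and Zalesskii [BSZ] proved a diamond theorem, which produces many semi-free subgroups of $\Gamma$. Ginzburg and Shusterman [GS] proved that weakly maximal subgroups are semi-free, and that every normal subgroup of infinite index lies in a semi-free normal subgroup. These results do not determine the subgroups up to isomorphism when $\pi(N)\neq\emptyset$.

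### New results

We prove analogues of all four theorems, with no projectivity hypothesis.

**Theorem A (semi-free subgroups).** *For each set of primes $\pi$ there is a profinite group $\Omega_\pi$ such that every semi-free subgroup $N$ of any $\Gamma_g$ is isomorphic to $\Omega_{\pi(N)}$. The groups $\Omega_\pi$ are pairwise non-isomorphic, and each occurs as a normal subgroup of every $\Gamma_g$.*

Thus every semi-freeness theorem in [BSZ] and [GS] becomes an isomorphism theorem. The group $\Omega_\emptyset$ is free of countable rank.

For a finite simple group $S$, let $r_S(N)\in\{0,1,\dots,\infty\}$ be the supremum of the $r$ such that $S^r$ is a quotient of $N$. Call $N\le\Gamma$ *accessible* if its image in every finite quotient of $\Gamma$ is subnormal. Normal subgroups are accessible.

**Theorem B (normal subgroups).**

1. *Accessible subgroups $N\le\Gamma_g$ and $N'\le\Gamma_h$ of infinite index are isomorphic if and only if $\pi(N)=\pi(N')$ and $r_S(N)=r_S(N')$ for all $S$.*
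2. *A system $(\pi,(r_S)_S)$ comes from a normal subgroup of infinite index in $\Gamma_g$ if and only if $r_S=\infty$ whenever a prime of $\pi$ divides $|S|$, and $r_{\mathbb Z/p}\in\{0,\infty\}$ for every prime $p$.*

For example, as $g$ varies, the normal subgroups with infinite pro-$p$ quotient fall into exactly two isomorphism classes.

The next theorem uses $\pi$-*projectivity*, defined in §2. It is a lifting property for finite embedding problems, and for $\pi=\emptyset$ it is ordinary projectivity.

**Theorem C (all subgroups).** *A profinite group $G$ is isomorphic to a subgroup $N\le\Gamma_g$ of infinite index with $\pi(N)=\pi$ if and only if $G$ is countably based and $(G,z)$ is $\pi$-projective for some $z\in H_2(G,\widehat{\mathbb Z})$.*

In particular, all $\Gamma_g$ have the same subgroups of infinite index, up to isomorphism. We also classify normal subgroups up to automorphisms of $\Gamma_g$.

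**Theorem D (automorphisms).** *Let $\beta_1,\beta_2:\Gamma_g\to G$ be epimorphisms onto a profinite group. There is $\sigma\in\operatorname{Aut}(\Gamma_g)$ with $\beta_2=\beta_1\sigma$ if and only if $\beta_1$ and $\beta_2$ map $H_2(\Gamma_g,\widehat{\mathbb Z})$ onto the same subgroup of $H_2(G,\widehat{\mathbb Z})$.*

For discrete surface groups and finite $G$, the image of the fundamental class determines the mapping class group orbit when $g$ is large in terms of $G$ [Li, DT]. In fixed genus this fails, even for simple $G$ [FL]. Theorem D needs no largeness assumption.

In characteristic $p$, Kumar [Ku] proved that the commutator subgroup of the fundamental group of an *affine* curve is free; see also [BK]. Those arguments use wild ramification, which is unavailable for projective curves. Recall that a finite group is *$p$-solvable* if each composition factor has order $p$ or order prime to $p$.

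**Theorem E (characteristic $p$).** *Let $X$ be a smooth connected projective curve of genus at least $2$ over an algebraically closed field of characteristic $p>0$. Let $N$ be the commutator subgroup of $\pi_1(X)$. Every finite embedding problem for $N$ with $p$-solvable kernel has a surjective solution. Consequently, the maximal prosolvable quotient of $N$ is the free prosolvable group of countably infinite rank.*

No hypothesis of ordinarity or genericity is made. We do not decide whether $N$ itself is free.

The idea behind Theorems A–D is to make a class in $H_2$ part of the data of an embedding problem. Theorem E also needs a growth theorem for mod $p$ cohomology, Theorem 7.1. The classification of finite simple groups is used only for the existence statement in Theorem B(2).

## 2. Oriented groups

Write $H_2(G)=H_2(G,\widehat{\mathbb Z})=\varprojlim H_2(G/W,\mathbb Z)$, where $W$ runs over the open normal subgroups. Let $H_2(G)_\pi$ be its $\pi$-primary part. A *$\pi'$-number* is one divisible by no prime in $\pi$. We use three standard facts.

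**Extension.** A homomorphism $\beta$ from $N\le G$ to a finite group extends to an open subgroup of $G$. Indeed, it extends to $NW$ whenever $W$ is open and normal with $W\cap N\le\ker\beta$.

**Surface groups.** An open subgroup $U\le\Gamma$ is a surface group of genus $[\Gamma:U](g-1)+1$. Surface groups are good, so $H_2(U)\cong\widehat{\mathbb Z}$, generated by the fundamental class $[U]$. For open $V\le U$, inclusion sends $[V]$ to $[U:V][U]$. For any $N\le\Gamma$ we have $H_2(N)=\varprojlim_{U\supseteq N}H_2(U)$, and hence
$$H_2(N)\cong\prod_{p\in\pi(N)}\mathbb Z_p. \tag{2.1}$$
Moreover, $H_2(N)_p\to H_2(U)_p$ is an isomorphism if $p\nmid[U:N]$. By (2.1), $\pi(N)$ is an isomorphism invariant of $N$.

**Central extensions.** A central extension $1\to Z\to E\to A\to1$ of a finite group $A$ defines a homomorphism $\varepsilon_E:H_2(A)\to Z$, natural in the extension. Let $\varphi$ be a homomorphism from a surface group to $A$, and let $u_i,v_i\in E$ lift $\varphi(x_i),\varphi(y_i)$. Hopf's formula gives
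$$\varepsilon_E(\varphi_*[\Gamma])=\prod_i[u_i,v_i]. \tag{2.2}$$
Every class in $H_2(A)$ has the form $\varphi_*[\Gamma]$ in some genus. By the universal coefficient theorem, there is an extension with $Z=H_2(A)$ and $\varepsilon_E=\mathrm{id}$. We call it a *Schur cover* of $A$.

An *oriented group* is a pair $(G,z)$ with $z\in H_2(G)$. It is *$\pi$-oriented* if $z\in H_2(G)_\pi$. An *oriented epimorphism* is an epimorphism taking the given class to the given class. An *oriented problem* for $(G,z)$ is a pair of oriented epimorphisms
$$(G,z)\xrightarrow{\ \beta\ }(B,b)\xleftarrow{\ \alpha\ }(A,a),\qquad A\text{ finite}. \tag{2.3}$$
It is a *$\pi$-problem* if $a\in H_2(A)_\pi$. A *solution* is an oriented epimorphism $\varphi:(G,z)\to(A,a)$ with $\alpha\varphi=\beta$.

If $z\in H_2(G)_\pi$ and $H\le G$ is open of $\pi'$-index, put
$$z|_H=[G:H]^{-1}\operatorname{tr}(z)\in H_2(H)_\pi,$$
where $\operatorname{tr}$ is the transfer. This operation is transitive, and inclusion maps $z|_H$ to $z$. It commutes with passing to the quotient by a normal subgroup of $G$ contained in $H$.

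**Definition.** Let $(G,z)$ be $\pi$-oriented.

- It is *$\pi$-free* if $G$ is countably based and every $\pi$-problem has a solution.
- It is *$\pi$-projective* if for every $\pi$-problem (2.3) there are a subgroup $A'\le A$ of $\pi'$-index and an oriented epimorphism $\varphi:(G,z)\to(A',a|_{A'})$ with $\alpha\varphi=\beta$.

The following is Iwasawa's back-and-forth argument.

**Lemma 2.1.** *Let $\mathcal C$ be a class of finite oriented groups. Let $(G,z)$ and $(G',z')$ be countably based oriented groups whose finite oriented quotients all lie in $\mathcal C$. Suppose that, for both groups, every oriented problem with $(A,a)\in\mathcal C$ has a solution. Then $(G,z)\cong(G',z')$. In particular, any two $\pi$-free groups are isomorphic.*

*Proof.* Start with $B_0=1$. Suppose both groups map onto a finite oriented group $B_n$ by oriented epimorphisms. Choose a finer finite quotient $B_{n+1}$ of $G$, with the induced class, and lift $G'\to B_n$ to an oriented epimorphism onto $B_{n+1}$. At the next step exchange the roles of $G$ and $G'$. We can choose the quotients to be cofinal for both groups. Both then map isomorphically onto $\varprojlim B_n$. ∎

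## 3. Counting lifts

For $c=1$, the following is Turaev's extension [Tu] of the Frobenius–Mednykh formula. We give a direct proof.

**Lemma 3.1.** *Let $1\to K\to E\to B\to1$ be an extension of finite groups. To each $E$-invariant irreducible character $\chi$ of $K$ one can attach a homomorphism $\zeta_\chi:H_2(B)\to\mathbb C^\times$ with the following property. Let $\beta:\Gamma_g\to B$ be an epimorphism, let $b=\beta_*[\Gamma_g]$, and let $c\in K$. The number of tuples $(u_i,v_i)\in E^{2g}$ lifting $(\beta(x_i),\beta(y_i))$ and satisfying $\prod[u_i,v_i]=c$ is*
$$|K|^{2g-1}\sum_{\chi\in\operatorname{Irr}(K)^E}\chi(1)^{1-2g}\,\chi(c^{-1})\,\zeta_\chi(b).$$

*Proof.* For cosets $s,t$ of $K$, put $T(s,t)=\sum_{u\in s,\,v\in t}[u,v]\in\mathbb C[E]$. We want the coefficient of $c$ in
$$Q=\prod_iT(\beta(x_i),\beta(y_i))\in\mathbb C[K].$$

Let $e_\chi$ be the primitive central idempotents of $\mathbb C[K]$. If $w\in E$ does not fix $\chi$, then $y=\sum_{k\in K}kwe_\chi k^{-1}$ is zero. Indeed, $y$ commutes with $K$, so $y=ye_\chi=e_\chi y$. Also $y=(we_\chi w^{-1})y$, and the two idempotents are orthogonal.

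Now write
$$T(s,t)=\sum_\chi\ \sum_{u\in s,\,v\in t}uv\,e_\chi\,u^{-1}v^{-1}.$$
Summing first over $u$ shows that the $\chi$-term vanishes unless $t$ fixes $\chi$. Summing first over $v$ shows that it vanishes unless $s$ fixes $\chi$. If both fix $\chi$, the term equals $e_\chi T(s,t)=T(s,t)e_\chi$. Thus $T(s,t)$ commutes with every $e_\chi$, and is killed by $e_\chi$ unless $s$ and $t$ fix $\chi$. Since $\beta$ is onto, $e_\chi Q=0$ unless $\chi$ is $E$-invariant.

Let $\chi$ be invariant, afforded by $\rho:K\to\mathrm{GL}_d(\mathbb C)$. Put
$$\widetilde E=\{(u,M)\in E\times\mathrm{GL}_d(\mathbb C): M\rho(k)M^{-1}=\rho(uku^{-1})\text{ for all }k\in K\}.$$
The map $k\mapsto(k,\rho(k))$ embeds $K$ as a normal subgroup of $\widetilde E$. By Schur's lemma, $\widetilde E/K$ is a central extension of $B$ by $\mathbb C^\times$. Define $\zeta_\chi(b)=\varepsilon_{\widetilde E/K}(b)^{-1}$. For any lifts $(u_i,M_i),(v_i,N_i)\in\widetilde E$ of $\beta(x_i),\beta(y_i)$, formula (2.2) gives
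$$\rho\Big(\prod[u_i,v_i]\Big)=\zeta_\chi(b)\prod[M_i,N_i]. \tag{3.1}$$
This identity does not require $\beta$ to be onto.

For invertible $M$ and $N$, Schur orthogonality gives
$$\sum_{k,l\in K}[M\rho(k),N\rho(l)]=\frac{|K|}{d}\sum_{l\in K}\operatorname{Tr}(N\rho(l))\,\rho(l)^{-1}N^{-1}=\Big(\frac{|K|}{d}\Big)^2I.$$
Hence $\rho(Q)=\zeta_\chi(b)(|K|/d)^{2g}I$. The coefficient of $c$ in $Q$ is $|K|^{-1}\sum_\chi\chi(1)\chi(Qc^{-1})$, and the formula follows. ∎

**Proposition 3.2.** *Let $z$ be any generator of $H_2(\Gamma_g)$, and consider an oriented problem (2.3) for $(\Gamma_g,z)$.*

1. *The number of solutions depends only on $g$ and on $\alpha:(A,a)\to(B,b)$. It does not depend on $\beta$ or $z$.*
2. *There is a number $g_0(A)$ such that a solution exists whenever $g\ge g_0(A)$.*

*Proof.* Let $E$ be a Schur cover of $A$ and let $K=\ker(E\to B)$. Regard $a$ as an element of $K$. Let $\lambda(A,a)$ be the number of homomorphisms $\varphi:\Gamma\to A$, surjective or not, with $\alpha\varphi=\beta$ and $\varphi_*z=a$. If $z=[\Gamma]$, then (2.2) and Lemma 3.1 give
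$$\lambda(A,a)=\frac{|\ker\alpha|^{2g}}{|K|}\sum_{\chi\in\operatorname{Irr}(K)^E}\chi(1)^{1-2g}\chi(a^{-1})\zeta_\chi(b). \tag{3.2}$$
If $z=u[\Gamma]$ with $u\in\widehat{\mathbb Z}^\times$, the same formula holds with the classes $u^{-1}a$ and $u^{-1}b$. Apply the cyclotomic automorphism that raises roots of unity to the power $u$. It fixes the integer $\lambda(A,a)$, so (3.2) holds for every generator $z$.

(1) We follow Gaschütz's argument. Let $\lambda^*(A,a)$ count the surjective $\varphi$. Sorting lifts by their image gives
$$\lambda(A,a)=\sum_{(A',a')}\lambda^*(A',a').$$
Here $A'\le A$ maps onto $B$, and $a'\in H_2(A')$ maps to $a$. The claim follows from (3.2) by induction on $|A|$.

(2) Let $\chi$ be invariant of degree one. Represent $a$ by a homomorphism from some surface group to $A$. Then (2.2) and (3.1) give $\zeta_\chi(b)=\chi(a)$. So each such $\chi$, including the trivial character, contributes $1$ to the sum in (3.2). The other characters contribute at most $\sum_{\chi(1)\ge2}\chi(1)^{2-2g}\le|K|4^{-g}$ in absolute value. Therefore
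$$\lambda(A,a)\ge|\ker\alpha|^{2g}\big(|K|^{-1}-4^{-g}\big).$$
A proper subgroup $A'$ mapping onto $B$ contains the images of at most $|A'\cap\ker\alpha|^{2g}\le|\ker\alpha|^{2g}4^{-g}$ lifts. If $A$ has $\nu$ subgroups, a solution therefore exists once $4^g>|E|(1+\nu)$. ∎

**Theorem 3.3 (Gaschütz's lemma for surface groups).** *Let $z_1,z_2$ be generators of $H_2(\Gamma_g)$. Let $\alpha:(A,a)\to(B,b)$ be an oriented epimorphism of profinite groups. Suppose there is an oriented epimorphism $q:(\Gamma_g,z_1)\to(A,a)$. Then every oriented epimorphism $\beta:(\Gamma_g,z_2)\to(B,b)$ lifts to an oriented epimorphism onto $(A,a)$.*

*Proof.* Suppose first that $A$ is finite. The problem given by $\alpha q$ has the solution $q$, so the problem given by $\beta$ has a solution by Proposition 3.2(1).

In general, let $W$ run over the open normal subgroups of $A$. The solutions of the induced problems $A/W\to B/\alpha(W)$ form an inverse system of nonempty finite sets. Any element of its limit is the required lift. ∎

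**Proof of Theorem D.** Necessity is clear. Suppose the two images in $H_2(G)$ agree. Two generators of a procyclic group differ by a unit of $\widehat{\mathbb Z}$, so there are generators $z_1,z_2$ of $H_2(\Gamma)$ with $\beta_{1*}z_1=\beta_{2*}z_2$. Apply Theorem 3.3 with $(A,a)=(\Gamma,z_1)$, $\alpha=\beta_1$ and $q=\mathrm{id}$. We obtain an epimorphism $\sigma:\Gamma\to\Gamma$ with $\beta_1\sigma=\beta_2$. It is an automorphism, because finitely generated profinite groups are Hopfian. ∎

## 4. Subgroups of infinite index

**Proposition 4.1.** *Let $N\le\Gamma$ have infinite index, let $\pi=\pi(N)$, and let $z$ generate $H_2(N)$. For every $\pi$-problem (2.3) for $(N,z)$, there are an open subgroup $U\supseteq N$ and an epimorphism $\psi:U\to A$ such that:*

- $\alpha\psi|_N=\beta$;
- *$A'=\psi(N)$ has $\pi'$-index in $A$;*
- *$\psi|_N:(N,z)\to(A',a|_{A'})$ is oriented.*

*In particular, $(N,z)$ is $\pi$-projective.*

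*Proof.* Let $P$ be the finite set of primes in $\pi$ that divide $|A|$. Extend $\beta$ to $\bar\beta:U_0\to B$, with $U_0$ open. Every sufficiently small open $U$ with $N\le U\le U_0$ has the following properties:

- its genus is at least $g_0(A)$;
- no prime of $P$ divides $[U:N]$;
- the $\pi'$-part of $|H_2(B)|$ divides $[U_0:U]$.

Fix such a $U$. By the last property, $\bar\beta_*[U]=[U_0:U]\,\bar\beta_*[U_0]$ is $\pi$-primary. It is then $P$-primary, since $|B|$ annihilates $H_2(B)$.

For $p\in P$ the map $H_2(N)_p\to H_2(U)_p$ is an isomorphism. Choose a generator $w$ of $H_2(U)$ whose $p$-component $w_p$ is the image of $z_p$ for each $p\in P$. Then $\bar\beta_*w=b$, since both classes are $P$-primary and their components at $P$ agree. Proposition 3.2(2) gives an oriented epimorphism $\psi:(U,w)\to(A,a)$ lifting $\bar\beta|_U$.

Let $A'=\psi(N)$ and $V=\psi^{-1}(A')$. The index $[A:A']=[U:V]$ divides both $|A|$ and $[U:N]$, so it is a $\pi'$-number.

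For $p\in P$, the image of $z_p$ in $H_2(V)$ and the class $w_p|_V$ both map to $w_p$ under the injection $H_2(V)\to H_2(U)$. Hence they are equal. Applying $\psi$, we see that $\psi_*z$ and $a|_{A'}$ have the same components at $P$ in $H_2(A')$. Both are $P$-primary, so they are equal. ∎

The next result is the oriented form of the theorem of [BHH] that free means projective and semi-free.

**Proposition 4.2.** *A countably based $\pi$-oriented group $(G,z)$ is $\pi$-free if and only if it is $\pi$-projective and $G$ is semi-free.*

*Proof.* A $\pi$-free group is clearly $\pi$-projective. A split embedding problem becomes a $\pi$-problem if we take $a$ to be the image of $b=\beta_*z$ under a section. So a $\pi$-free group is also semi-free.

Conversely, consider a $\pi$-problem (2.3). By $\pi$-projectivity there is $\varphi_0:G\to A$ with $\alpha\varphi_0=\beta$ and $\varphi_{0*}z=a$. Let $A_0=\varphi_0(G)$. Let $E$ be a Schur cover of $A$, with kernel $Z=H_2(A)$, and let $K=\ker(E\to B)$. Since $Z$ is central, $A$ acts on $K$ by conjugation.

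By semi-freeness, $\varphi_0$ lifts to an epimorphism $\theta:G\to K\rtimes A_0$. Consider the two homomorphisms $K\rtimes A_0\to A$ given by
$$\mu_0(k,x)=x,\qquad \mu_1(k,x)=\bar kx,$$
where $\bar k$ is the image of $k$ in $A$. Then $\alpha\mu_0=\alpha\mu_1$, and $\mu_1$ is onto.

We claim that $\mu_0$ and $\mu_1$ induce the same map on $H_2$. Let $E_0\le E$ be the preimage of $A_0$. The group $K\rtimes E_0$ is a central extension of $K\rtimes A_0$ by $1\times Z$. The maps $(k,e)\mapsto e$ and $(k,e)\mapsto ke$ are homomorphisms $K\rtimes E_0\to E$. They cover $\mu_0$ and $\mu_1$, and both are the identity on $Z$. Since $\varepsilon_E=\mathrm{id}$, naturality gives
$$\mu_{0*}=\varepsilon_{K\rtimes E_0}=\mu_{1*}.$$

Hence $(\mu_1\theta)_*z=\varphi_{0*}z=a$, and $\mu_1\theta$ is a solution. ∎

## 5. Normal and semi-free subgroups

The next proof combines Proposition 4.1 with the analysis of normal supplements used in Melnikov's theory.

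**Proposition 5.1.** *Let $N\le\Gamma$ be accessible of infinite index, let $\pi=\pi(N)$, and let $z$ generate $H_2(N)$.*

1. *If a prime of $\pi$ divides $|S|$, then $r_S(N)=\infty$.*
2. *A $\pi$-problem (2.3) for $(N,z)$ has a solution if and only if $r_S(A)\le r_S(N)$ for all simple $S$.*

*Proof.* Since $N$ is accessible, the subgroup $A'$ given by Proposition 4.1 is subnormal in $A$. To see this, pass to the quotient of $\Gamma$ by an open normal subgroup contained in $\ker\psi$.

(1) Take $B=1$, $A=S^r$ and $a=0$. The index of the subnormal subgroup $A'$ is a power of $|S|$, and is also a $\pi'$-number. So $A'=A$.

(2) Necessity is clear. For sufficiency, induction on $|\ker\alpha|$ lets us assume that $K=\ker\alpha$ is a minimal normal subgroup of $A$. If $A'=A$, we are done.

Otherwise $A'$ lies in a maximal normal subgroup $M$ of $A$. Since $A'K=A$, we have $K\not\le M$. Thus $K\cap M=1$ and $A=M\times K\cong B\times K$. The group $K\cong A/M$ is simple, and its order divides $[A:A']$. So $K$ is a $\pi'$-group.

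Now $r_K(N)\ge r_K(A)>r_K(B)$, so some epimorphism $\theta:N\to K$ does not factor through $\beta$. Then $\theta(\ker\beta)=K$, and $(\beta,\theta):N\to B\times K$ is onto. Since $K$ is a $\pi'$-group, $\alpha_*:H_2(A)_\pi\to H_2(B)_\pi$ is an isomorphism. Hence $(\beta,\theta)$ sends $z$ to $a$. ∎

**Corollary 5.2.** *Let $N$ be normal in an open subgroup $U\le\Gamma$, with $U/N$ infinite and abelian. Then $(N,z)$ is $\pi(N)$-free for every generator $z$ of $H_2(N)$.*

*Proof.* There is $d$ such that every open subgroup of $U/N$ has $d$ generators. Given $S$ and $r$, choose an open $V$ with $N\le V\le U$ whose genus is large enough that $V$ maps onto $S^{r+d}$. The image of $N$ is a normal subgroup with abelian $d$-generated quotient, so it maps onto $S^r$. Thus $r_S(N)=\infty$ for all $S$. Apply Proposition 5.1(2) inside $U$. ∎

**Proof of Theorem A.** Given $\pi$, consider the infinite procyclic group
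$$C=\prod_{p\notin\pi}\mathbb Z_p\times\prod_{p\in\pi}\mathbb Z/p.$$
Map $\Gamma$ onto the free profinite group $\widehat F(x,y)$ by sending $x_1\mapsto x$, $x_2\mapsto y$, and the other generators to $1$. Map $\widehat F(x,y)$ onto $C$ by sending $x$ to a generator and $y$ to the identity. Put
$$N_0=\ker(\Gamma\to C). \tag{5.1}$$
Then $\pi(N_0)=\pi$, and $N_0$ is $\pi$-free by Corollary 5.2. Define $\Omega_\pi=N_0$. By Lemma 2.1, its isomorphism class does not depend on $g$.

A semi-free subgroup $N$ is not finitely generated, so it has infinite index. By Propositions 4.1 and 4.2 it is $\pi(N)$-free, hence isomorphic to $\Omega_{\pi(N)}$. Formula (2.1) distinguishes the groups $\Omega_\pi$. ∎

**Lemma 5.3.** *If $N$ is normal of infinite index in $\Gamma$, then $r_{\mathbb Z/p}(N)\in\{0,\infty\}$.*

*Proof.* Suppose that $H_1(N,\mathbb F_p)=N/M$ has finite dimension $r>0$. Choose an open normal $W\le\Gamma$ with $W\cap N=M$, small enough that $U=NW$ has genus at least $r+2$. Then $U/M=N/M\times W/M$. So $U$ acts trivially on $H_1(N,\mathbb F_p)$, and this space injects into $H_1(U,\mathbb F_p)$. Fix a nonzero $\xi\in H_1(N,\mathbb F_p)$, with image $\xi_U\neq0$.

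Let $\theta\in H^1(U,\mathbb F_p)$ be nonzero and vanish on $N$, and put $V=\ker\theta$. The image $\xi_V$ of $\xi$ in $H_1(V,\mathbb F_p)$ is $U$-invariant. Hence
$$\operatorname{tr}\xi_U=\sum_{\sigma\in U/V}\sigma\xi_V=p\,\xi_V=0.$$
Poincaré duality identifies this transfer with the restriction $H^1(U,\mathbb F_p)\to H^1(V,\mathbb F_p)$, whose kernel is $\mathbb F_p\theta$. So the Poincaré dual of $\xi_U$ lies in $\mathbb F_p\theta$.

The characters vanishing on $N$ form a space of dimension at least $2$. Taking two independent ones gives $\xi_U=0$, a contradiction. ∎

**Proof of Theorem B.** (1) The invariants are preserved by isomorphisms, by (2.1). For the converse, let $\mathcal C$ be the class of finite $\pi$-oriented groups $(A,a)$ with $r_S(A)\le r_S(N)$ for all $S$. Apply Lemma 2.1 and Proposition 5.1(2).

(2) Necessity follows from Proposition 5.1(1) and Lemma 5.3. Suppose that $(\pi,(r_S))$ satisfies the conditions, and let $N_0$ be as in (5.1). For the rest of the proof, $S$ ranges over simple $\pi'$-groups.

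*Step 1. For each $S$ there is $R_S\le N_0$, normal in $\Gamma$, with $N_0/R_S\cong S^{r_S}$.*

If $r_S=0$, take $R_S=N_0$. If $r_S=\infty$, take the intersection of the kernels of all epimorphisms $N_0\to S$.

In the remaining case $S$ is nonabelian. It has even order [FT], so $2\notin\pi$. It is generated by two elements $s,t$ [AG]. For $n=2^j$, map $\widehat F(x,y)$ to the wreath product $S^n\rtimes\langle\tau\rangle$, where $\tau$ is an $n$-cycle, by
$$x\mapsto(s,1,\dots,1)\tau,\qquad y\mapsto(t,1,\dots,1).$$
Then $x^n\mapsto(s,\dots,s)$. The conjugates of $t$ by powers of $s$ generate a nontrivial normal subgroup of $S$, hence all of $S$. So the normal closure of $y$ maps onto $S^n$. The induced map to $\langle\tau\rangle$ factors through $C$, since $2\notin\pi$. Therefore the image of $N_0$ is exactly $S^n$.

The kernels of the $n$ projections $N_0\to S$ form a single $\Gamma$-orbit of size $2^j$. Orbits of different sizes are disjoint. Using the binary expansion of $r_S$, we obtain a $\Gamma$-invariant set of exactly $r_S$ normal subgroups of $N_0$ with quotient $S$. Let $R_S$ be their intersection.

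*Step 2. Removing the unwanted quotients.*

Consider the subgroups $N\le N_0$ that are normal in $\Gamma$, have $\pi'$-index in $N_0$, and satisfy $NR_S=N_0$ for all $S$. By compactness, this family is closed under intersections of chains. Let $N$ be a minimal member. Then $\pi(N)=\pi$ and $r_S(N)\ge r_S$ for all $S$.

Suppose that $r_S(N)>r_S$ for some $S$. Let $\mathcal M$ be the set of open normal $M\le N$ with $N/M\cong S$ and $M\not\supseteq N\cap R_S$. This set is nonempty and $\Gamma$-invariant. Its intersection $N'$ is normal in $\Gamma$, and $N/N'$ is a nontrivial power of $S$.

For $S'\ne S$ we have $N'(N\cap R_{S'})=N$, because powers of $S$ and of $S'$ have no common nontrivial quotient. We also have $N'(N\cap R_S)=N$. This is trivial if $r_S=0$. Otherwise $S$ is nonabelian, so the maximal open normal subgroups of $N$ containing $N'$ are exactly the members of $\mathcal M$, and none of them contains $N\cap R_S$.

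Thus $N'$ belongs to the family, contradicting minimality. So $r_S(N)=r_S$ for all simple $\pi'$-groups $S$. For the other simple groups, apply Proposition 5.1(1). ∎

## 6. Proof of Theorem C

Necessity is Proposition 4.1. Conversely, let $(G,z)$ be countably based and $\pi$-projective. Let $\Omega=N_0\le\Gamma$ be as in (5.1), and let $\omega$ generate $H_2(\Omega)$. It suffices to embed $G$ in $\Omega$ with $\pi'$-index.

Let $V\le\Omega$ be open of $\pi'$-index. Then $V=U\cap\Omega$ for some open $U\le\Gamma$, and $U/V$ is infinite and abelian. The class $\omega|_V$ maps to $\omega$, so by (2.1) it generates $H_2(V)$. By Corollary 5.2, $(V,\omega|_V)$ is $\pi$-free.

Choose decreasing sequences of open normal subgroups $G_n\le G$ and $O_n\le\Omega$ with trivial intersection, starting from $G_0=G$ and $O_0=\Omega$. We construct:

- decreasing open normal subgroups $W_n\le O_n$ of $\Omega$;
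- open subgroups $V_n\supseteq W_n$ of $\pi'$-index in $\Omega$;
- oriented epimorphisms $f_n:G\to V_n/W_n$ with $\ker f_n\le G_n$, where the target carries the image of $\omega|_{V_n}$.

The $f_n$ will be compatible as maps to the groups $\Omega/W_n$. Start with $V_0=W_0=\Omega$.

Given the data at stage $n$, let $\bar G=G/(\ker f_n\cap G_{n+1})$, with the class induced by $z$. Since $V_n$ is $\pi$-free, the projection $V_n\to V_n/W_n$ lifts through $\bar G\to V_n/W_n$ to an oriented epimorphism $h:V_n\to\bar G$. Choose $W_{n+1}\le\ker h\cap O_{n+1}$ open and normal in $\Omega$. Then
$$G\longrightarrow\bar G\xleftarrow{\ h\ }V_n/W_{n+1}$$
is a $\pi$-problem for $(G,z)$.

By $\pi$-projectivity, $G\to\bar G$ lifts to an epimorphism $f_{n+1}$ onto a subgroup $V_{n+1}/W_{n+1}$ of $\pi'$-index, oriented for the restricted class. By transitivity of restriction, that class is the image of $\omega|_{V_{n+1}}$. The map $f_{n+1}$ lifts $f_n$, and its kernel lies in $G_{n+1}$. This completes the induction.

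The limit $f:G\to\Omega$ is injective, and $f(G)W_n=V_n$ for all $n$. So $f(G)$ has $\pi'$-index in $\Omega$. ∎

## 7. Projective curves in characteristic $p$

Let $X$ be as in Theorem E, of genus $g$ over the field $k$. Let $\Pi=\pi_1(X)$ and $J=\operatorname{Pic}^0(X)$. For $n$ prime to $p$, let $\Pi_n$ be the kernel of $\Pi\to\Pi^{\rm ab}/n\cong(\mathbb Z/n)^{2g}$, and let $X_n\to X$ be the corresponding cover.

**Theorem 7.1.** *For every nonzero finite $\mathbb F_p[\Pi]$-module $W$ there is an integer $r\ge1$ such that, for $n$ prime to $p$,*
$$\dim_{\mathbb F_p}H^1(\Pi_n,W)=r\,n^{2g}+O(n^{2g-1}).$$

For $W=\mathbb F_p$ this holds with $r=g-1$, by Raynaud's theorem on the theta divisor [Ra]; see also [Ta]. For general $W$ we replace the theta divisor by a Fourier–Mukai argument. The idea of applying that transform to iterates of Frobenius comes from generic vanishing theory [HP, Ba]. The count of torsion points follows Raynaud.

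*Proof.* **Step 1: reduction to coherent cohomology.** View $W$ as an étale local system. Then $\mathcal E=W\otimes_{\mathbb F_p}\mathcal O_X$ is a vector bundle with the injective $p$-linear endomorphism $F=1\otimes\mathrm{Frob}$. There is an exact sequence of étale sheaves
$$0\to W\to\mathcal E\xrightarrow{1-F}\mathcal E\to0. \tag{7.1}$$
For a $p$-linear operator $F$ on a finite-dimensional $k$-space, $1-F$ is onto. The $\mathbb F_p$-dimension of its kernel is the *stable rank* of $F$, that is, the rank of $F^j$ for large $j$. Hence $\dim H^1(\Pi_n,W)$ is the stable rank of $F$ on
$$H^1(X_n,\mathcal E)=\bigoplus_{L\in J[n]}H(L),\qquad H(L)=H^1(X,\mathcal E\otimes L).$$
Here $F$ maps $H(L)$ to $H(L^p)$.

For any $L\in J(k)$, let $\rho_j(L)$ be the rank of $F^j:H(L)\to H(L^{p^j})$. Let $F_X$ be the absolute Frobenius of $X$, and put $\mathcal E_j=(F_X^j)_*\mathcal E$. Then $F^j$ is a nonzero $\mathcal O_X$-linear map of vector bundles $u_j:\mathcal E_0\to\mathcal E_j$. By the projection formula, $\rho_j(L)$ is the rank of $H^1(u_j\otimes L)$.

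**Step 2: the generic value of $\rho_j$ is positive.** Let $f:Y\to X$ be a connected finite étale cover trivializing $W$. If $H^0(X,\mathcal E\otimes L)\ne0$, then the degree-zero line bundle $f^*L$ has a nonzero section, so it is trivial. Taking norms shows that $L^{\deg f}$ is trivial. Consequently, for each $j$,
$$H^0(X,\mathcal E_j\otimes L)=H^0(X,\mathcal E\otimes L^{p^j})=0$$
for all but finitely many $L\in J(k)$.

Let $\mathcal P$ be a Poincaré bundle on $X\times J$, normalized at a point of $X$. Put
$$\Phi(\mathcal M)=R\mathrm{pr}_{J*}(\mathrm{pr}_X^*\mathcal M\otimes\mathcal P).$$
Locally on $J$, the complex $\Phi(\mathcal E_j)$ is represented by a map $P^0\to P^1$ of free modules that computes the cohomology of the fibres. This map is injective on fibres outside a finite set. Hence $\Phi(\mathcal E_j)=\widehat{\mathcal E}_j[-1]$, where $\widehat{\mathcal E}_j$ is a coherent sheaf of projective dimension at most $1$ that is locally free outside a finite set. Its fibre at $L$ is $H^1(X,\mathcal E_j\otimes L)$.

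Since $\dim J=g\ge2$, the Auslander–Buchsbaum formula shows that $\widehat{\mathcal E}_j$ has no nonzero subsheaf with finite support. So $\widehat{\mathcal E}_j$ is torsion-free.

The functor $\Phi$ is pushforward along the Abel–Jacobi embedding $X\hookrightarrow J^\vee$, followed by the Fourier–Mukai transform $D^b(J^\vee)\to D^b(J)$. The first is faithful on coherent sheaves. The second is an equivalence in every characteristic [Mu, Theorem 2.2]. Thus $u_j$ induces a nonzero map $\widehat{\mathcal E}_0\to\widehat{\mathcal E}_j$.

The target is torsion-free, so this map has generic rank $r_j\ge1$. We have $\rho_j=r_j$ on a dense open subset of $J$.

The sequence $r_j$ is nonincreasing. Fix $j$ with $r_j=r_{j+1}=:r$. Choose an effective divisor $Z\subset J$ outside which $\rho_j=\rho_{j+1}=r$.

**Step 3: counting torsion points.** Let $D$ be a symmetric very ample divisor on $J$. Choose $g-1$ members of $|D|$ through $0$ whose common intersection with the image $[n](Z)$ is finite. Their preimages under $[n]$ contain $J[n]$, and their common intersection with $Z$ is finite. Therefore
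$$|Z\cap J[n]|\le Z\cdot([n]^*D)^{g-1}=n^{2g-2}\,(Z\cdot D^{g-1}).$$
The permutation $L\mapsto L^p$ of $J[n]$ has orbits of length at most $n$. Call $L$ *good* if its orbit avoids $Z$. All but $O(n^{2g-1})$ points of $J[n]$ are good.

For good $L$, let $I(L)\subseteq H(L)$ be the image of $F^j$ in $H(L)$. It has dimension $r$. The space $F(I(L))$ is the image of $F^{j+1}$ in $H(L^p)$. So it also has dimension $r$, and it lies in $I(L^p)$. Hence $F(I(L))=I(L^p)$.

Each good $L$ therefore contributes exactly $r$ to the stable rank. Each remaining $L$ contributes at most $\dim H(L)$, which is bounded on $J$. The theorem follows. ∎

**Corollary 7.2.** *Let $N=[\Pi,\Pi]$, and let $V$ be a nonzero finite $\mathbb F_p[N]$-module. Then $H^1(N,V)$ is infinite and $H^2(N,V)=0$.*

*Proof.* Extend the action on $V$ to an open subgroup $U\supseteq N$, and put $W=\operatorname{Ind}_U^\Pi V$. As an $N$-module, $W$ is a finite direct sum of $\Pi$-conjugates of $V$. So it suffices to show that $H^1(N,W)$ is infinite.

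The kernel of $H^1(\Pi_n,W)\to H^1(N,W)$ is $H^1(\Pi_n/N,W^N)$. Its dimension is at most $2g\dim W$, because $\Pi_n/N$ has $2g$ generators. Now apply Theorem 7.1.

By (7.1), $H^2_{\text{ét}}(X,W)=0$ for every finite $\mathbb F_p[\Pi]$-module $W$. The group $H^2(\Pi,W)$ injects into it. Hence $\operatorname{cd}_pN\le\operatorname{cd}_p\Pi\le1$. ∎

**Proof of Theorem E.** Let $\beta:N\to B$ and $\alpha:A\to B$ be epimorphisms, with $A$ finite and $K=\ker\alpha$ a $p$-solvable group. By induction on $|K|$, we may assume that $K$ is minimal normal in $A$. It is then an elementary abelian $p$-group or has order prime to $p$.

*Suppose $K$ is an elementary abelian $p$-group.* Since $H^2(N,K)=0$, the map $\beta$ lifts to $A$. The lifts form a torsor under $Z^1(N,K)$, so by Corollary 7.2 there are infinitely many. By minimality of $K$, the image of a non-surjective lift is a complement to $K$, and this complement determines the lift. So only finitely many lifts fail to be surjective.

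*Suppose $p\nmid|K|$.* Lift $X$ to characteristic zero. Grothendieck's specialization theorem [SGA1, Exposé X], applied to $X$ and its étale covers, gives an epimorphism $\mathrm{sp}:\Gamma_g\to\Pi$ with the following property. For every open $U\le\Pi$, the map $\mathrm{sp}^{-1}(U)\to U$ induces an isomorphism on maximal prime-to-$p$ quotients.

It follows that $R=\ker(\mathrm{sp})$ has no nontrivial finite quotient of order prime to $p$. Indeed, a map from $R$ onto such a group extends to some $\mathrm{sp}^{-1}(U)$, and the extension factors through $U$.

Put $\widetilde N=\mathrm{sp}^{-1}(N)$. The quotient $\Gamma_g/\widetilde N=\Pi^{\rm ab}$ is abelian, and its order is divisible by $\ell^\infty$ for every prime $\ell\ne p$. So $\pi=\pi(\widetilde N)\subseteq\{p\}$. By Corollary 5.2, $(\widetilde N,z)$ is $\pi$-free for any generator $z$ of $H_2(\widetilde N)$.

Since $K$ is a $\pi'$-group, the class $(\beta\circ\mathrm{sp})_*z$ lifts to $H_2(A)_\pi$. Hence $\beta\circ\mathrm{sp}$ lifts to an epimorphism $\varphi:\widetilde N\to A$. We have $\varphi(R)\le K$, so $\varphi(R)=1$. Thus $\varphi$ descends to the required epimorphism $N\to A$.

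Finally, the maximal prosolvable quotient of $N$ is countably based. By what we have proved, every embedding problem for it with $A$ finite and solvable has a surjective solution. By Iwasawa's theorem [RZ, §3.5], a prosolvable group with these two properties is free prosolvable of countably infinite rank. ∎
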